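\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\renewcommand{\thesection}{\Roman{section}}
\renewcommand{\thesubsection}{\Alph{subsection}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cI}{\mathcal I}
\newcommand{\bfm}{\mathbf m}
\newcommand{\bfe}{\mathbf e}
\newcommand{\bfh}{\mathbf h}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Radiation damping of every order for standing waves of a NLS equation with concentrated nonlinearity in dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the rate of relaxation to a standing wave for the three-dimensional Schr\"odinger equation with a focusing point nonlinearity of power $\sigma$, for every $\sigma\in(\frac1{\sqrt2},1)$. In this range the linearization has a neutral mode. The order $N$ of its first harmonic inside the continuous spectrum tends to infinity as $\sigma\to1$. We prove that a Fermi golden rule of some finite order $K\ge N$ always holds. One has $K=N$ outside a discrete set of algebraic powers. This set is not empty, so the usual golden rule is false for at least one pure power. For integrable data of negative energy and arbitrary size,
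$$u(t)=e^{i\Theta(t)}\Phi_{\omega_\infty}+e^{it\Delta}\psi_\infty+r_\infty(t),\qquad \|r_\infty(t)\|_{L^2}=O(t^{-1/(2K-2)}).$$
The modulus of the charge either oscillates with amplitude asymptotic to a determined multiple of $t^{-1/(2K-2)}$, or converges faster than $t^{-\gamma}$ for every $\gamma<3/2$. No spectral or nonresonance hypothesis is made. The powers for which a harmonic falls on the edge of the continuous spectrum are included.
\end{abstract}

\section{Introduction}

This paper concerns the Schr\"odinger equation in $\R^3$ with a focusing power nonlinearity concentrated at the origin,
\begin{equation}\label{eq}
i\frac{du}{dt}=H_{\alpha(u)}u,\qquad \alpha(u)=-\nu|q|^{2\sigma},\qquad \nu>0,\quad 0<\sigma<1 .
\end{equation}
Its states of finite energy form the space
$$V=\Big\{u=\phi+\frac{q}{4\pi|x|}\in L^2(\R^3):\ \nabla\phi\in L^2(\R^3),\ q\in\C\Big\},$$
and $q$ is called the charge of $u$. The operator acts as $u\mapsto-\Delta\phi$, subject to the boundary condition $\phi(0)=\alpha(u)q$. Every $u_0\in V$ generates a unique global solution $u\in C(\R,V)$, which conserves the $L^2$ norm and the energy \cite{ADFT}
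$$E(u)=\frac12\|\nabla\phi\|_{L^2}^2-\frac{\nu}{2\sigma+2}|q|^{2\sigma+2}.$$
The standing waves $e^{i\omega t}\Phi_\omega$, with
$$\Phi_\omega(x)=\Big(\frac{\sqrt\omega}{4\pi\nu}\Big)^{\frac1{2\sigma}}\frac{e^{-\sqrt\omega|x|}}{4\pi|x|},\qquad\omega>0,$$
have negative energy. Adami, Noja and Ortoleva \cite{ANO1} proved that they are orbitally stable, and asymptotically stable if $\sigma<1/\sqrt2$. For $\sigma\in(1/\sqrt2,1)$ the linearization has a neutral mode, with eigenvalues $\pm i\xi\omega$. We set
$$\xi=2\sigma\sqrt{1-\sigma^2}\in(0,1),\qquad N=\min\{n\in\mathbb N:\ n\xi>1\}.$$
The $N$-th harmonic of this mode is the first one that lies inside the continuous spectrum.

The mode is expected to decay by radiating through that harmonic. This mechanism was identified by Sigal \cite{Si}, Buslaev and Perelman \cite{BP}, and Soffer and Weinstein \cite{SW}; see also \cite{TY,BS}, and \cite{KKS} for point nonlinearities on the line. It requires that a coupling coefficient be nonzero, a condition known as the nonlinear Fermi golden rule (FGR). For general $N$ this condition is a hypothesis of the theory \cite{GS,CMi,Cu}. The coefficient has the dissipative sign when it is nonzero \cite{Cu}. For Klein--Gordon equations it is nonzero for generic nonlinearities \cite{BC}, and it then gives sharp rates \cite{LLY}. For a given equation the condition is hard to decide even when $N=2$; see for instance \cite{Ma}. These works also exclude harmonics lying on the edge of the continuous spectrum.

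For \eqref{eq}, Adami, Noja and Ortoleva \cite{ANO2} proved asymptotic stability when $\sigma\in(1/\sqrt2,\sigma^*)$, for an unspecified $\sigma^*\le\frac{\sqrt3+1}{2\sqrt2}$. This is part of the range $N=2$. They gave numerical evidence for the rest of that range and left the higher harmonics open. We treat all of them.

\medskip
\noindent{\bf Theorem 1 (The law of relaxation).} {\it Let $\sigma\in(1/\sqrt2,1)$. There are an integer $K\ge N$ and a constant $\Gamma>0$, depending only on $\sigma$, with the following properties. Put $\beta=1/(2K-2)$.

If $u_0\in V\cap L^1(\R^3)$ and $E(u_0)<0$, there are $\omega_\infty>0$, $\psi_\infty\in L^2(\R^3)$ and a real function $\Theta$ with $\dot\Theta\to\omega_\infty$ such that, as $t\to+\infty$,
\begin{equation}\label{scat}
u(t)=e^{i\Theta(t)}\Phi_{\omega_\infty}+e^{it\Delta}\psi_\infty+r_\infty(t),\qquad\|r_\infty(t)\|_{L^2}=O(t^{-\beta}).
\end{equation}
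Moreover, one of the following two laws holds:
\begin{align}
\frac{4\pi\nu|q(t)|^{2\sigma}}{\sqrt{\omega_\infty}}&=1+\frac{2\cos\varphi(t)+o(1)}{\big((2K-2)\Gamma\omega_\infty t\big)^{\beta}},\qquad\dot\varphi(t)\to\xi\omega_\infty;\tag{S}\\
\frac{4\pi\nu|q(t)|^{2\sigma}}{\sqrt{\omega_\infty}}&=1+O(t^{-\gamma})\quad\text{for every }\gamma<3/2.\tag{F}
\end{align}
If $\chi\in V\cap L^1$ has a nonzero symplectic projection on the neutral mode of $\Phi_\omega$, then the slow law {\rm(S)} holds for $u_0=\Phi_\omega+\epsilon\chi$ and all small $\epsilon>0$.}

\medskip
\noindent{\bf Theorem 2 (The order of the golden rule).} {\it Let $\mathcal E$ be the set of $\sigma\in(1/\sqrt2,1)$ for which the usual FGR fails, that is, $K>N$.
\begin{enumerate}
\item[(i)] $\mathcal E$ consists of algebraic numbers, finitely many for each value of $N$.
\item[(ii)] $\mathcal E$ does not meet $\big(\frac1{\sqrt2},\frac{\sqrt3+1}{2\sqrt2}\big]$.
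\item[(iii)] $\mathcal E$ meets $\big(\frac{\sqrt3+1}{2\sqrt2},\frac{2+\sqrt2}{2\sqrt3}\big)$, where $N=3$.
\end{enumerate}}

We add a few comments. For $\sigma\notin\mathcal E$ the constant $\Gamma$ is given by the finite recursion \eqref{rec} and formula \eqref{Gamma}. The amplitude in (S) depends on the datum only through $\omega_\infty$, however large the datum is. Part (ii) of Theorem 2 confirms the range suggested in \cite{ANO2}. Part (iii) shows that the expected rate $t^{-1/(2N-2)}$ is wrong for some pure power. The two laws correspond to the resonance-dominated and dispersion-dominated solutions of Tsai and Yau \cite{TY}. The hypothesis $E<0$ is used only to ensure $\liminf|q|>0$. We do not treat the endpoint $\sigma=1/\sqrt2$, and we do not decide whether $\mathcal E$ is infinite or whether (S) is dense among large data.

The proof runs as follows. In Section II we construct oscillating profiles whose defect is proportional to the flux that they radiate. They are a version, valid to all orders, of the refined profiles of Cuccagna and Maeda \cite{CMa}. If this flux vanished, a generating function of the harmonics would have complex singularities incompatible with the equation. Complex singularities were used in a similar spirit, to exclude breathers, by Birnir, McKean and Weinstein \cite{BMW} and Denzler \cite{De}. In Sections III and IV we follow the scheme of modulation, frozen linearization and majorants of \cite{BP,BS,KKS,ANO2}. Section V concludes the proof. The appendices contain the dispersive estimates, a computation needed at the threshold powers, and the qualitative approach to the solitary manifold. The last of these uses the analysis of limit trajectories due to Komech and Komech \cite{KK}.

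\section{Oscillating profiles and the golden rule}

From now on $\sigma\in(1/\sqrt2,1)$. We call $\sigma$ a \emph{threshold power} if $(N-1)\xi=1$; in that case $N\ge3$.

\subsection{Reduction and linearization}

Multiplying $u$ by a constant, we take $4\pi\nu=1$. The part of $u$ orthogonal to radial functions evolves freely and has nonnegative energy. Write the radial part as $v(t,r)/(4\pi r)$. Then $v\in C(\R,H^1(\R_+))$ and
\begin{equation}\label{half}
iv_t+v_{rr}=0\quad(r>0),\qquad -v_r(t,0)=\cN(q):=|q|^{2\sigma}q,\qquad q=v(t,0).
\end{equation}
Neumann data are always understood weakly; here this means $i\frac d{dt}\int v\psi=\int v_r\psi'-\cN(q)\psi(0)$ for $\psi\in H^1(\R_+)$.

The free group becomes the Dirichlet group, still written $e^{it\Delta}$. The standing waves become $Q_\omega=\omega^{1/4\sigma}e^{-\sqrt\omega r}$, and $u_0\in L^1$ gives $rv_0\in L^1$. The quantities $\|v\|_2$ and $E(v)=\frac12\|v_r\|_2^2-\frac1{2\sigma+2}|q|^{2\sigma+2}$ are conserved. Since $|q|^2\le2\|v\|_2\|v_r\|_2$, the solution is bounded in $H^1$. If $E(u_0)<0$, then $E(v)<0$ and $\inf|q|>0$.

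The linearization at $e^{it}Q_1$, with sources $\cT$ and $F$, is
\begin{equation}\label{lin}
if_t+f_{rr}-f=-i\cT,\qquad -f_r(t,0)=(1+\sigma)h+\sigma\bar h+F,\qquad h=f(t,0).
\end{equation}
For $\zeta\notin(-\infty,-1]\cup[1,\infty)$ let $\kappa_\pm=\sqrt{1\pm\zeta}$, with $\Re\kappa_\pm>0$. Put $S=\kappa_++\kappa_-$ and
$$L(\zeta)=\begin{pmatrix}\kappa_+-1-\sigma&-\sigma\\-\sigma&\kappa_--1-\sigma\end{pmatrix},\qquad
\cM_\zeta f=\begin{pmatrix}\int_0^\infty fe^{-\kappa_+r}dr\\-\int_0^\infty\bar fe^{-\kappa_-r}dr\end{pmatrix}.$$
Testing \eqref{lin} and its conjugate against $e^{-\kappa_\pm r}$ gives, with $\bfh=(h,\bar h)^T$ and $\mathbf F=(F,\bar F)^T$,
\begin{equation}\label{mom}
(i\partial_t+\zeta)\cM_\zeta f=L(\zeta)\bfh-\mathbf F-i\cM_\zeta\cT .
\end{equation}
For any determination of the roots,
\begin{equation}\label{det}
\det L=\tfrac12(S-2)(S-2\sigma),\qquad\zeta^2=S^2-S^4/4 .
\end{equation}
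Thus $\det L$ vanishes only at $\zeta=0$, doubly, and at $\zeta=\pm\xi$, simply. For $n\ge1$ set
$$\kappa_{\pm n}=\kappa_\pm(n\xi-i0),\qquad G_{\pm n}=\frac1{\kappa_{\pm n}-1}=\pm\frac{1+\kappa_{\pm n}}{n\xi},\qquad g_n=G_n+G_{-n}=\frac2{\kappa_n+\kappa_{-n}}.$$
Then $g:=g_1=1/\sigma$, and $g_n\ne g$ for $n\ge2$ by \eqref{det}. The kernel of $L(\xi)$ is spanned by $\bfe=(a_1,b_1)^T$, where
$$a_1=G_1=\frac1{2\sigma}+\frac{1+\sigma}\xi,\qquad b_1=G_{-1}=\frac1{2\sigma}-\frac{1+\sigma}\xi .$$
Also
$$\cI:=-\bfe^TL'(\xi)\bfe=\frac d{d\zeta}\frac2S\Big|_{\zeta=\xi}=\frac{\sqrt{1-\sigma^2}}{2\sigma^2(2\sigma^2-1)}>0 .$$

The vector $\bfe_0(\zeta)=(1,-1)^T+\frac\zeta{4\sigma}(1,1)^T$ satisfies $L(\zeta)\bfe_0(\zeta)=O(\zeta^2)$. Since $L$ is symmetric, $L^{-1}$ is a scalar multiple of $\bfe\bfe^T$ near $\xi$, and of $\bfe_0\bfe_0^T$ near $0$, up to regular terms. Hence $L(\zeta)^{-1}\cM_\zeta f$ has no poles when
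\begin{equation}\label{orth}
\Re\int fe^{-r}dr=0,\qquad\Im\int f\Big(\frac1{2\sigma}-r\Big)e^{-r}dr=0,\qquad\ell(f):=\bfe^T\cM_\xi f=0 .
\end{equation}
Indeed, the first two conditions say that $\bfe_0^T\cM_\zeta f=O(\zeta^2)$, and the pole at $-\xi$ is removed by the conjugate of the third.

Conditions \eqref{orth} express symplectic orthogonality to $iQ_1$, to $\mathcal DQ_1$, where $\mathcal D=\frac1{2\sigma}+r\partial_r$, and to the neutral mode $\Psi_z=a_1ze^{-\kappa_1r}+b_1\bar ze^{-\kappa_{-1}r}$. For real $c,c'$, direct integration shows that the three functionals take on $icQ_1+c'\mathcal DQ_1+\Psi_z$ the values
\begin{equation}\label{jac}
\frac{1-\sigma}{4\sigma}c',\qquad\frac{1-\sigma}{4\sigma}c,\qquad-\cI z .
\end{equation}
The condition on $\chi$ in Theorem 1, for $\omega=1$, is that $\ell$ does not vanish on its reduced radial part.

\subsection{The leading coefficients of the harmonics}

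Consider formal series $A=1+\sum a_nz^n$, $B=1+\sum b_nz^n$ and $m=1+z+\sum_{n\ge2}m_nz^n$ such that
\begin{equation}\label{formal}
mA=1+\sum_{n\ge1}\kappa_na_nz^n,\qquad mB=1+\sum_{n\ge1}\kappa_{-n}b_nz^n,\qquad AB=m^g .
\end{equation}
At first order these equations give the numbers $a_1,b_1$ above. For $n\ge2$ put
\begin{gather*}
X_n=\sum_{j=1}^{n-1}m_ja_{n-j},\qquad Y_n=\sum_{j=1}^{n-1}m_jb_{n-j},\\
Z_n=\sum_{j=1}^{n-1}a_jb_{n-j}-[z^n]\big(1+z+\dots+m_{n-1}z^{n-1}\big)^g,
\end{gather*}
where $m_1=1$ and $[z^n]$ denotes the coefficient of $z^n$. The last equation in \eqref{formal} reads $a_n+b_n+Z_n=gm_n$. So there is a unique solution, given by
\begin{equation}\label{rec}
\begin{gathered}
a_n=G_n(m_n+X_n),\qquad b_n=G_{-n}(m_n+Y_n),\\
(g-g_n)(m_n+Y_n)=R_n:=G_n(X_n-Y_n)+Z_n+gY_n .
\end{gathered}
\end{equation}
In particular $b_n=0$ if and only if $R_n=0$. The number $R_n$ does not involve $\kappa_{-n}$. It is therefore real and continuous for $0<\xi\le1/(n-1)$.

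\begin{prop}\label{coef}
For every $\sigma$ there is $n\ge N$ with $b_n\ne0$. The set $\mathcal E=\{\sigma:b_N=0\}$ has properties {\rm(i)--(iii)} of Theorem 2.
\end{prop}

\begin{proof}
\texttt{Step 1: some harmonic radiates.} Suppose that $b_n=0$ for all $n\ge N$. Then $B$ and $\widetilde B=mB$ are polynomials, $\deg\widetilde B\le\deg B$ and $\deg B\ge1$. Hence
$$A=\widetilde B^{\,g}B^{-g-1}=\prod_j(1-z/z_j)^{-\alpha_j},\qquad mA=\prod_j(1-z/z_j)^{-\alpha_j'},$$
with distinct $z_j$, real exponents, and $\alpha_j'-\alpha_j\in\mathbb Z$. Since $\sum\alpha_j>0$, the radius of convergence $R$ of $A$ is finite. By \eqref{formal}, $mA$ has the same radius.

Darboux's theorem \cite[Theorem 8.4]{Sz} gives a complete asymptotic expansion
$$a_n\sim\sum_{|z_j|=R}\ \sum_{l\ge0}c_{jl}\,z_j^{-n}n^{\alpha_j-1-l},$$
in which $c_{j0}\ne0$ whenever $z_j$ is a singular point of $A$. Such expansions are unique, because a nontrivial linear combination of the sequences $(R/z_j)^n$ does not tend to zero. Now $\kappa_n=\sqrt{n\xi}\,(1+\frac1{2n\xi}+\cdots)$. So, for a singular $z_j$ on the circle, the expansion of $\kappa_na_n$ contains the term $z_j^{-n}n^{\alpha_j-1/2}$. Darboux's theorem applied to $mA$ attaches to $z_j^{-n}$ only exponents in $\alpha_j+\mathbb Z$. This is a contradiction.

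\texttt{Step 2: proof of (i).} Regard $\sigma=S(\xi)/2$ and $R_n$ as functions of complex $\xi$. Then $R_n$ is algebraic over $\mathbb Q(\xi)$, and it continues analytically from $(0,\frac1{n-1})$ to the upper half-plane. We show that it is not identically zero.

Let $\xi\to\infty$ along the positive imaginary axis. Then $g\to0$, $G_{\pm j}=O(g)$ and $g_j/g\to j^{-1/2}$. By induction, \eqref{rec} shows that $a_j,b_j,X_j,Y_j=O(g)$ and that each $m_j$ has a limit $m_j^\infty$. Dividing $AB-1=m^g-1$ by $g$, we find
$$1+\sum m_j^\infty z^j=\exp\sum j^{-1/2}m_j^\infty z^j .$$
Thus $(1-j^{-1/2})m_j^\infty$ is a nonzero polynomial with positive coefficients in the preceding limits. It follows that all $m_j^\infty$ are positive, so $R_n\ne0$ far along the axis.

The minimal polynomial of $R_n$ over $\mathbb Q(\xi)$ therefore has a nonzero constant term. Hence $R_n$ has finitely many zeros, all algebraic.

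\texttt{Step 3: the second harmonic.} Let $s=\sqrt{1-\sigma^2}$. From \eqref{rec},
\begin{equation}\label{R2}
4\sigma^2(1-\sigma)R_2=\kappa_2+1-2\sigma^2-\xi/\sigma=\sqrt{1+4\sigma s}-(1+2s-2s^2).
\end{equation}
The squares of the last two terms differ by $4s(\sigma-1+2s^2-s^3)\ge4s^3(1-s)>0$. Hence $R_2>0$.

\texttt{Step 4: the third harmonic.} Let $\xi\le1/2$ and $\sigma_2=(\kappa_2+\kappa_{-2})/2$. The coefficient $m_2$ is even in $\xi$, since changing the sign of $\xi$ exchanges $A$ and $B$. Taking even parts in $(g-g_2)(m_2+b_1)=R_2$ and using \eqref{R2} gives
\begin{equation}\label{m2}
m_2=\frac{\sigma_2(2\sigma^2-1-\sigma_2)}{4\sigma(1-\sigma)(\sigma-\sigma_2)}-\frac1{2\sigma}.
\end{equation}
Moreover $X_3=a_2+m_2a_1$, $Y_3=b_2+m_2b_1$ and $Z_3=a_1b_2+a_2b_1-g(g-1)m_2-\binom g3$. At $\xi=1/3$ and $\xi=1/2$ these are explicit expressions in square roots. Their values, rounded to three decimals, are
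$$\begin{array}{c|rrrrrrrrr}
\xi&a_1&b_1&m_2&a_2&b_2&X_3&Y_3&Z_3&R_3\\\hline
1/3&6.464&-5.449&2.256&29.966&7.556&44.549&-4.738&-114.490&-0.308\\
1/2&4.449&-3.414&2.780&17.454&0.634&29.825&-8.858&-56.867&0.527
\end{array}$$
Step 3 and $R_3(1/2)\ne0$ give (ii). The change of sign of $R_3$ gives (iii).
\end{proof}

\subsection{Construction of the profiles}

For real $\Xi$ near $\xi$ let $k_n=\sqrt{1+n\Xi}$, with the outgoing choice $k_n=-i|k_n|$ when $1+n\Xi<0$. We seek $U=\sum_{n\in\mathbb Z}U_ne^{in\vartheta}$, $\mu_0\in\R$ and $\mu_1\in\C$ such that
\begin{equation}\label{prof}
\sum_nk_nU_ne^{in\vartheta}=\cN(U)+i\mu_0+\frac{a_1\mu_1e^{i\vartheta}-b_1\bar\mu_1e^{-i\vartheta}}{a_1^2-b_1^2}.
\end{equation}
If $\mu_0$ and $\mu_1$ vanished, $e^{it}U(\Xi t)$ would be the charge of a solution of \eqref{half}. Let $\mathcal A_p$ be the Banach algebra with norm $\sum2^{|n|}(1+|n|)^p|U_n|$.

\begin{prop}\label{profile}
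For small $z\in\C$, with $\rho=|z|$, equation \eqref{prof} has a solution with the following properties.
\begin{enumerate}
\item[(a)] $\Xi=\xi+O(\rho^2)$ is analytic in $\rho$, and $U_n(e^{i\theta}z)=e^{in\theta}U_n(z)$. The map $z\mapsto U\in\mathcal A_{1/2}$ is $C^1$, and
$$U=1+a_1ze^{i\vartheta}+b_1\bar ze^{-i\vartheta}+O(\rho^2).$$
The remainder has derivative $O(\rho)$.
\item[(b)] At a threshold power, $k_{1-N}\asymp\rho$ is nonnegative and analytic in $\rho$. Apart from this one, the $k_n$ are bounded away from zero.
\item[(c)] There are an integer $K\ge N$ and $\Gamma>0$ such that
$$\mu_1=i\,\cI\,\Gamma\rho^{2K-2}z\,(1+O(\rho)),\qquad\mu_0=O(\rho^{2K}),\qquad\sum_{n\ge N}|k_{-n}||U_{-n}|=O(\rho^K).$$
One has $K=N$ if and only if $b_N\ne0$, and then
\begin{equation}\label{Gamma}
\Gamma=N\sqrt{N\xi-1}\,|b_N|^2/\cI .
\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
\texttt{Step 1: existence.} At a threshold power, first replace $k_{1-N}$ by an independent small real parameter $k$. Add the conditions $\Im U_0=0$ and $\sigma(U_1+\bar U_{-1})=z$. The resulting system is real analytic from $\mathcal A_{1/2}\times\R\times\C$ to $\mathcal A_0\times\R\times\C$, with parameters $z,\Xi,k$.

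Its derivative at $U=1$, $\Xi=\xi$, $k=0$ is invertible. On $(U_n,\bar U_{-n})$, $n\ge2$, it acts as $L(n\xi-i0)$, whose inverse is $O(n^{-1/2})$. For $n=0,1$ the added conditions remove the kernel, and $\mu_0,\mu_1$ complete the range. The implicit function theorem gives a unique analytic solution.

By uniqueness, the solution is equivariant under translations of $\vartheta$. So, for $n\ge0$, both $U_n$ and $\bar U_{-n}$ equal $z^n$ times an analytic function of $(\rho^2,\Xi,k)$. Likewise $\mu_1=z\,\mu(\rho^2,\Xi,k)$. The function $\mu(0,\Xi,k)$ is real and independent of $k$. It vanishes at $\Xi=\xi$, with derivative $\bfe^TL'(\xi)\bfe=-\cI$. We can therefore determine $\Xi=\Xi(\rho^2,k)$ by the condition $\Re\mu=0$, and $\Xi(0,k)=\xi$.

\texttt{Step 2: the flux.} The sums $\sum\cN(U)_n\bar U_n$ and $\sum n\cN(U)_n\bar U_n$ are real. For the second, this holds because $\Re(\cN(U)\bar U')$ is a derivative. Pair \eqref{prof} with $(nU_n)$ and with $(U_n)$, and take imaginary parts. This gives
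\begin{equation}\label{flux}
\mathcal F:=\sum_{n\ge N}n|k_{-n}||U_{-n}|^2=\frac{\Im[\mu_1(a_1\bar U_1-b_1U_{-1})]}{a_1^2-b_1^2}=\rho^2(1+O(\rho))\Im\mu,
\end{equation}
and $|\mu_0|\lesssim\mathcal F$.

\texttt{Step 3: threshold powers.} Appendix C shows that $\partial_{\rho^2}\Xi(0,0)<0$. Hence $1-(N-1)\Xi=\rho^2c(\rho^2,k)$, with $c$ analytic and $c(0,0)>0$. The equation $k=\rho\sqrt{c(\rho^2,k)}$ has a solution analytic in $\rho$, and for it $k=k_{1-N}$. This proves (b). It also proves (a), since the dependence on $k$ always carries a factor of order at least two in $z$.

\texttt{Step 4: the order of the flux.} We have $U_n=O(\rho^{|n|})$. So the terms of order $\rho^n$ in the $n$-th Fourier coefficients of $\cN(U)$ and $\overline{\cN(U)}$ involve only the leading parts of the nonnegative harmonics of $U$ and $\bar U$. These leading parts therefore solve \eqref{formal}, and
$$U_n=z^n(a_n+O(\rho)),\qquad\bar U_{-n}=z^n(b_n+O(\rho)).$$
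By Proposition \ref{coef}, the analytic map $\rho\mapsto\sum_{n\ge N}U_{-n}(\rho)e^{-in\vartheta}\in\mathcal A_{1/2}$ is not identically zero. Let $K$ be its order of vanishing at $0$. Then (c) follows from \eqref{flux}.
\end{proof}

These are the constants $K$ and $\Gamma$ of Theorem 1. Theorem 2 follows from Propositions \ref{coef} and \ref{profile}.

\section{Modulation equations}

\subsection{Decomposition of the solution}

Let $\|f\|_*=\sup_{r\ge0}|f(r)|/(1+r)$, and measure the distance from the solitary manifold by
$$d(t)=\big\|q(t)^{-1}v\big(t,\cdot\,/|q(t)|^{2\sigma}\big)-Q_1\big\|_*,\qquad\delta(t)=\sup_{t'\ge t}d(t').$$
The following qualitative fact is proved in Appendix A.

\begin{prop}\label{attr}
If $\liminf_{t\to+\infty}|q(t)|>0$, then $d(t)\to0$ as $t\to+\infty$.
\end{prop}

Put $\mathcal U(z,r)=\sum_nU_n(z)e^{-k_nr}$ and $y=\rho^{2K-2}$. The function $\cU$ is bounded in $r$, but it need not decay.

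\begin{lemma}[Modulation equations]\label{modl}
If $\delta(0)$ is small, there are $C^1$ functions $\Theta,\omega,z$ on $[0,\infty)$ such that
$$v(t,r)=\omega^{1/4\sigma}e^{i\Theta}\big(\cU(z,\cdot)+\tilde f(t,\cdot)\big)(\sqrt\omega\,r),$$
where $\tilde f$ satisfies \eqref{orth} and $\rho+\|\tilde f\|_*\lesssim d$. With $h=\tilde f(t,0)$, the vector
$$\bfm=(\bfm_\Theta,\bfm_\omega,\bfm_z)=\Big(\frac{\dot\Theta}\omega-1,\ \frac{\dot\omega}{2\omega^2},\ \frac{\dot z}\omega-i\Xi z\Big)$$
satisfies, for suitable constants $c_1,c_2\in\C$,
\begin{equation}\label{mod}
\bfm=y\,\big(\Re(c_1z),\ \Re(c_2z),\ -\Gamma z\big)+O\big(\delta\rho y+\rho|h|+|h|^2\big).
\end{equation}
\end{lemma}

\begin{proof}
Move the dilation onto the test functions. Then conditions \eqref{orth} are $C^1$ in the parameters and in $t$, and they are continuous in $v$ for the norm $\|\cdot\|_*$. By \eqref{jac}, the implicit function theorem gives the decomposition.

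Equivariance gives $i\,d_z\cU[i\Xi z]+\cU_{rr}-\cU=0$. Using also \eqref{prof} at $\vartheta=0$, we see that $\tilde f$ solves \eqref{lin} in the time $\int\omega\,dt$, with
\begin{align*}
\cT&=(i\bfm_\Theta+\bfm_\omega\mathcal D)(\cU+\tilde f)+d_z\cU[\bfm_z],\\
F&=-\frac{a_1\mu_1-b_1\bar\mu_1}{a_1^2-b_1^2}+O\big(\rho^{2K}+\rho|h|+|h|^2\big).
\end{align*}
Apply $\bfe^T$ to \eqref{mom} at $\zeta=\xi$. Apply also $\bfe_0(\zeta)^T$, and expand to first order at $\zeta=0$. The left-hand sides vanish by \eqref{orth}, and the terms containing $L\bfh$ vanish as well. By \eqref{jac}, what remains is a linear system for $\bfm$, with data linear in $F$, whose matrix is within $O(\delta)$ of a fixed invertible one. Its last row is
$$i\,\cI\,\bfm_z=a_1F+b_1\bar F+O(\delta|\bfm|),$$
and the main term of $a_1F+b_1\bar F$ is $-\mu_1$. Proposition \ref{profile}(c) now gives \eqref{mod}.
\end{proof}

\subsection{Initial conditions}

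Define
$$[v_0]=\|v_0\|_{H^1}+\sup_{t\ge1,\ r>0}t^{3/2}r^{-1}|e^{it\Delta}v_0(r)| .$$
The Dirichlet kernel is $O(rr't^{-3/2})$, so $[v_0]\lesssim\|v_0\|_{H^1}+\|rv_0\|_1$. The finiteness of $[\,\cdot\,]$ is preserved by \eqref{half}. Indeed, for an absolute constant $c$,
$$e^{it\Delta}v(t_0)=e^{i(t+t_0)\Delta}v_0+c\,r\int_0^{t_0}\frac{e^{ir^2/4(t+t_0-t')}}{(t+t_0-t')^{3/2}}\,q(t')\,dt'.$$
After a translation of time we may thus assume that $[v_0]<\infty$, that Lemma \ref{modl} applies, that $\omega$ stays in a compact subset of $(0,\infty)$, and that $\delta(t)\to0$.

In the original variables the decomposition is
$$v=\sum_nV_ne^{-\lambda_nr}+f,\qquad V_n=\omega^{1/4\sigma}e^{i\Theta}U_n(z),\qquad\lambda_n=\sqrt\omega\,k_n .$$
The remainder solves $if_t+f_{rr}=-i\cT$, where now
\begin{equation}\label{src}
\cT=\sum_n\big(\dot V_n-i\lambda_n^2V_n-V_n\dot\lambda_nr\big)e^{-\lambda_nr}=:\sum_n(s_n+s_n'\lambda_nr)e^{-\lambda_nr}.
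\end{equation}
By Proposition \ref{profile}, $\sum(|s_n|+|s_n'|)\lesssim|\bfm|$. At a threshold power the term with $n=1-N$ is smaller: $|V_n|\lesssim\rho^2$ and $|s_n|+|s_n'|\lesssim\rho|\bfm|$. We split the initial value as
\begin{equation}\label{init}
f(0)=f_0+\big(q(0)-V_0(0)\big)e^{-r}-\sum_{n\ne0}V_n(0)e^{-\lambda_n(0)r},\qquad f_0\in H^1_0 .
\end{equation}
Finally, we set
\begin{gather*}
\Lambda_k(\tau)=\tau^{-1/2}\big(1+\min(1,|k|^2)\tau\big)^{-1},\qquad\Lambda=\Lambda_1,\\
I(t)=\big([f_0]+\delta(0)\big)t^{-3/2}+\rho(0)^2\Lambda_{\rho(0)}(t).
\end{gather*}
Note that $I(t)\lesssim t^{-3/2}$.

\subsection{The frozen linearization}

\begin{lemma}\label{rem}
Let $1<\gamma<3/2$ and $t\ge2$. Let $w>0$ be nonincreasing, with $(1+t')^\gamma w(t')$ nondecreasing. Assume that $y+|h|\le w$ on $[0,t]$. Then
\begin{equation}\label{remb}
|h(t)|\lesssim t^{-3/2}\log t+\Big(\big(\delta(t/2)+w(t/2)\big)^{1/4}+t^{\gamma-3/2}\Big)w(t).
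\end{equation}
If in addition $|h|\le C_*\rho$ on $[0,t]$, then
\begin{equation}\label{rema}
|h(t)|\le CI(t)+C(1+C_*)\Big(\delta(t/2)^{1/4}+t^{\gamma-3/2}\min\big(1,\delta(0)t^2\big)\Big)w(t),
\end{equation}
where $C$ depends only on $\sigma$, $\gamma$ and the range of $\omega$.
\end{lemma}

\begin{proof}
\texttt{Step 1: freezing.} Fix $t$. By scaling and gauge invariance, assume that $\omega(t)=1$ and $\Theta(t)=t$. The function $f_D(t')=e^{it'\Delta}f_0$ vanishes at $r=0$. Let $p_D=\partial_rf_D(\cdot,0)$. By Plancherel's theorem, $\|p_D\|_{L^2}\lesssim\|f_0\|_{H^1}$. Moreover $|p_D(t')|\lesssim[f_0]\,t'^{-3/2}$ for large $t'$.

The function $f^\sharp=e^{-it'}(f-f_D)$ solves \eqref{lin}, and its boundary value $h^\sharp$ satisfies $|h^\sharp|\asymp|h|$. The interior source is $\cT^\sharp=e^{-it'}\cT$. The boundary source is $F=e^{-it'}p_D+F_1$, where
$$|F_1|\lesssim\rho y+|h|\big(|h|+\rho+|\omega-1|+|e^{i\Theta}-e^{it'}|\big).$$
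By \eqref{mod}, $|\bfm|\lesssim\delta\,(y+|h|)\lesssim\delta$. Integrate $\dot\omega$ and $\dot\Theta$ from $t'$ to $t$. We find, for $0\le t'\le t$,
\begin{equation}\label{small}
|F_1|+|\bfm|\lesssim\eta(t')w(t'),\qquad\eta(t')=\min\big(1,\delta(t')(1+t-t')^2\big).
\end{equation}

\texttt{Step 2: the poles.} Multiply \eqref{mom} by $e^{i\zeta(t-t')}L^{-1}$ and integrate over $[0,t]$:
\begin{gather}
\int_0^te^{i\zeta(t-t')}\bfh^\sharp\,dt'=iL^{-1}\cM_\zeta f^\sharp(t)+\mathcal H(\zeta),\label{star}\\
\mathcal H(\zeta)=-ie^{i\zeta t}L^{-1}\cM_\zeta f^\sharp(0)+\int_0^te^{i\zeta(t-t')}L^{-1}\big(\mathbf F+i\cM_\zeta\cT^\sharp\big)dt'.\notag
\end{gather}
On the other hand, take the Laplace transform of \eqref{mom} for $\Im\zeta<0$. By \eqref{src} and \eqref{init}, it expresses $\bfh^\sharp(t)$ through the kernels of Lemma \ref{disp}. These kernels are convolved with $F$ and with the coefficients of $\cT^\sharp$, or multiplied by the coefficients of $f^\sharp(0)$.

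Each kernel is a sum of residues and a dispersive part. The residues contribute $i\sum\operatorname{Res}\mathcal H$ in all, the sum being over $\zeta=0,\pm\xi$. Since the left-hand side of \eqref{star} is entire, this equals $\sum\operatorname{Res}L^{-1}\cM_\zeta f^\sharp(t)$. The function $e^{-it}f(t)=\tilde f(t)$ satisfies \eqref{orth}. So only $f_D(t)$ contributes to the last sum, which is $O([f_0]t^{-3/2})$. Lemma \ref{disp} now yields
\begin{equation}\label{duh}
|h(t)|\lesssim I(t)+\int_0^t\Big(\Lambda(t-t')|F_1|+\sum_n\Lambda_{\lambda_n(t')}(t-t')\big(|s_n|+|s_n'|\big)\Big)dt'.
\end{equation}

\texttt{Step 3: the integral.} Suppose first that $\sigma$ is not a threshold power. By \eqref{small}, the integrand in \eqref{duh} is $O(\Lambda(t-t')\eta w)$. We have $w(t')\le(\frac{1+t}{1+t'})^\gamma w(t)$, and
$$\int_0^\infty\Lambda(\tau)\min\big(1,\delta(1+\tau)^2\big)d\tau\lesssim\delta^{1/4}.$$
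Splitting the integral at $t/2$ gives \eqref{rema} without the additional hypothesis, and hence \eqref{remb}.

At a threshold power there is a further term $\rho|\bfm|\Lambda_\rho$. Observe that
\begin{equation}\label{kk}
k^2\Lambda_k(\tau)\le\Lambda(\tau)\min\big(1,k^2(1+\tau)\big),\qquad0\le k\le1 .
\end{equation}
If $|h|\le C_*\rho$, then $\rho|\bfm|\lesssim(1+C_*)\rho^2w$, and \eqref{rema} follows as before.

\texttt{Step 4: proof of \eqref{remb} at a threshold power.} Let $Ve^{-\lambda r}$ be the harmonic of index $1-N$, and let $\varepsilon=\min(1,w)$. Then $|h|\le\varepsilon$ and $|\dot\varepsilon|\le2\varepsilon/(1+t')$. Repeat Steps 1 and 2 with $\lambda$ replaced by $\tilde\lambda=(\lambda^2+\varepsilon)^{1/2}$.

This does not change $h$. It changes $F_1$, and the residues at time $t$, by $O(|V|(\tilde\lambda-\lambda))=O(\rho w)$. The contribution of this harmonic to the initial term is still $O(t^{-3/2})$. Its coefficients in \eqref{src} are now bounded by
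$$C\big(\rho|\bfm|+\rho^2\varepsilon+|\dot\varepsilon|\big)\lesssim\tilde\lambda^2w+\frac{\varepsilon}{1+t'} .$$
By \eqref{kk}, the first term is treated as in Step 3, with $\delta+w$ in place of $\delta$. For the second, use $\varepsilon\Lambda_{\tilde\lambda}\lesssim t^{-3/2}$ when $t'\le t/2$, and $\Lambda_{\tilde\lambda}(\tau)\le\tau^{-1/2}$ when $t'\ge t/2$. Its contribution is $O(t^{-3/2}\log t+t^{-1/2}w(t))$.
\end{proof}

\section{Majorants}

\subsection{The majorant and the bound on $h$}

Fix $\gamma\in(1,3/2)$ and set
$$M(t)=1+\max_{0\le t'\le t}t'^{\gamma}y(t').$$

\begin{lemma}\label{maj}
$|h(t)|=o\big(t^{-\gamma}M(t)\big)$ as $t\to+\infty$.
\end{lemma}

\begin{proof}
Let $X(t)=1+\max_{[0,t]}(1+t')^\gamma(y+|h|)$. Since $y+|h|\to0$, also $t^{-\gamma}X(t)\to0$. Estimate \eqref{remb} with $w(t')=X(t)(1+t')^{-\gamma}$ gives $t^\gamma|h(t)|=o(X(t))$. Inserting this into the definition of $X$ gives $X\lesssim M$.
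\end{proof}

\subsection{The dichotomy for $y$}

Put $a=(2K-2)\Gamma$. By \eqref{mod},
\begin{equation}\label{rho}
\dot\rho=-\Gamma\omega\,y\rho\,(1+O(\delta))+O\big(\rho|h|+|h|^2\big).
\end{equation}

\begin{prop}\label{dich}
The limit $\omega_\infty=\lim\omega(t)>0$ exists, and one of the following holds.
\begin{enumerate}
\item[(s)] $ty(t)\to1/(a\omega_\infty)$ and $h=o(1/t)$.
\item[(f)] $\rho+|h|+|\omega-\omega_\infty|=O(t^{-\gamma})$ for every $\gamma<3/2$.
\end{enumerate}
In both cases $\rho\lesssim t^{-\beta}$, $|h|\lesssim t^{-1}$ and $|\bfm|\lesssim t^{-1-\beta}$.
\end{prop}

\begin{proof}
Suppose that $M$ is bounded. Then $y+|h|\lesssim t^{-\gamma}$, so $|\dot\rho|\lesssim t^{-\gamma}\rho+t^{-2\gamma}$. Since $\rho\to0$, Gronwall's lemma applied from $+\infty$ gives $\rho\lesssim t^{1-2\gamma}$. Hence $y\lesssim t^{-2}$, and $M$ is bounded for every choice of $\gamma$. Also $|\bfm|\lesssim t^{-2\gamma}$. This gives (f).

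Suppose now that $M\to\infty$. Call $t$ a \emph{record} if $M(t)=1+t^\gamma y(t)$; there are arbitrarily late records. Fix $c\in(0,1)$. On the set where $t^\gamma y\ge cM$, Lemma \ref{maj} gives $h=o(y)$, and \eqref{rho} becomes
\begin{equation}\label{yeq}
\dot y=-(a\omega+o(1))\,y^2 .
\end{equation}
At a late record, \eqref{yeq} holds and $\frac d{dt}(t^\gamma y)\ge0$. Therefore $ty$ is bounded on the records, and $M(t)\lesssim t^{\gamma-1}$. It follows that $Y:=ty\le C_1$ for all $t$, that $h=o(1/t)$, and that $|\bfm|\lesssim t^{-1-\beta}$. In particular $\omega$ converges.

It remains to show that \eqref{yeq} holds for all large $t$. Put $c_0=\min\big(1,(2a\omega_\infty C_1)^{-1}\big)$ and $c=c_0/4$, and start from a late record $t_1$. As long as $t^\gamma y\ge cM$, we have
$$t\dot Y=Y\big(1-(a\omega_\infty+o(1))Y\big).$$
So $Y$ increases whenever $Y\le(2a\omega_\infty)^{-1}$. Thus $Y(t)\ge c_0Y(t')$ for $t_1\le t'\le t$. Since $\gamma>1$ and $t_1$ is a record, this implies
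$$t^\gamma y(t)\ge c_0\big(M(t)-1\big)\ge2cM(t).$$
By continuity, $t^\gamma y\ge cM$ for all $t\ge t_1$. Then $\frac d{dt}(1/y)\to a\omega_\infty$, which gives (s).
\end{proof}

\subsection{Uniform bounds near a standing wave}

\begin{prop}\label{slow}
Let $\chi\in H^1(\R_+)$ satisfy $r\chi\in L^1$ and $\ell(\chi)\ne0$. If $v_0=Q_1+\epsilon\chi$, then
$$y(t)=(1+o(1))\,\bar y(t),\qquad\bar y(t)=\frac{y(0)}{1+ay(0)t},$$
as $\epsilon\to0^+$, uniformly in $t\ge0$. In particular {\rm(s)} holds for small $\epsilon$.
\end{prop}

\begin{proof}
With $\kappa=|q|^2/(2\|v\|_2^2)$ one has
$$2E(v)=\|v_r+\kappa v\|_2^2+\frac{|q|^4}{4\|v\|_2^2}-\frac{|q|^{2\sigma+2}}{\sigma+1}.$$
As a function of $|q|$, the sum of the last two terms has a unique nondegenerate minimum, at $1+O(\epsilon)$. The conserved value $2E(v_0)$ exceeds that minimum by $O(\epsilon^2)$. Hence $|q|=1+O(\epsilon)$ and $\|v-qQ_1\|_{H^1}=O(\epsilon)$ for all $t$.

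So Lemma \ref{modl} applies from $t=0$, with $\delta(0)+|\omega-1|+[f_0]\lesssim\epsilon$. By \eqref{jac}, $\rho(0)\asymp\epsilon$. Let
$$j(t)=\epsilon(1+t)^{-1}(1+\epsilon^2t)^{-1/4}.$$
Then $\int_0^\infty j\,dt\to0$ as $\epsilon\to0$. Moreover $I\lesssim j$ for $t\ge2$, and $|h|\lesssim j$ for $t\le2$.

Take a large constant $C_0$, and consider the maximal interval starting at $0$ on which
\begin{equation}\label{boot}
\bar y/2\le y\le2\bar y,\qquad|h|\le\bar y+C_0j .
\end{equation}
There $\rho\gtrsim\epsilon(1+t)^{-1/2}$, so $|h|\lesssim C_0\rho$. Apply \eqref{rema} with $\gamma=5/4$ and $w=3\bar y+C_0j$. The coefficient of $w(t)$ tends to zero with $\epsilon$, uniformly in $t$. Hence $|h|\le Cj+o(1)w$, with $C$ independent of $C_0$. Equation \eqref{rho} then gives
$$\frac d{dt}\frac1y=a+o(1)+\frac{O(j)}y .$$
Therefore $y=(1+o(1))\bar y$. For small $\epsilon$ all the inequalities in \eqref{boot} are strict, so the interval is $[0,\infty)$.
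\end{proof}

\section{Large time behavior and scattering asymptotics}

\subsection{Behavior of the charge}

Since $\sigma(a_1+b_1)=1$, the decomposition of Lemma \ref{modl} gives
$$|q|^{2\sigma}=\sqrt\omega\,\big(1+2\Re z+O(\rho^2+|h|)\big).$$
Also $\dot\Theta\to\omega_\infty$. In case (f) of Proposition \ref{dich} this is the law (F).

In case (s), write $z=\rho e^{i\varphi}$. Then $\rho\sim(a\omega_\infty t)^{-\beta}$. By \eqref{mod}, $\dot\varphi\to\xi\omega_\infty$ and
$$\dot\omega=t^{-1-\beta}\big(\Re(ce^{i\varphi})+o(1)\big)$$
for some $c\in\C$. Since $e^{i\varphi}=(i\xi\omega_\infty)^{-1}\frac d{dt}e^{i\varphi}+o(1)$, an integration by parts gives $\omega-\omega_\infty=o(t^{-\beta})$. This proves (S). The last assertion of Theorem 1 follows from Proposition \ref{slow} by scaling.

\subsection{The radiation}

It remains to prove \eqref{scat}. Remove from $v$ only the localized harmonics:
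$$v_b=\sum_{n>-N}V_ne^{-\lambda_nr},\qquad\tilde v=v-v_b,\qquad\tilde q=\tilde v(\cdot,0),\qquad\tilde p=-\tilde v_r(\cdot,0).$$
By Proposition \ref{dich}, $\|v_b-e^{i\Theta}Q_{\omega_\infty}\|_2\lesssim t^{-\beta}$. We have $i\tilde v_t+\tilde v_{rr}=-i\cT_b$, where $\cT_b$ is the part of \eqref{src} with $n>-N$, and $\|\cT_b\|_2\lesssim|\bfm|$. In both bounds, the norm $\|e^{-\lambda r}\|_2\asymp\rho^{-1/2}$ of a threshold harmonic is compensated by its extra factor $\rho$.

By Proposition \ref{profile}(c), $|\tilde q|+|\tilde p|\lesssim\rho^K+|h|\lesssim t^{-1/2-\beta}$. The sine transform $\hat v(t,k)$ of $\tilde v$ satisfies
$$\partial_t\big(e^{ik^2t}\hat v\big)=e^{ik^2t}\big(ik\tilde q-\widehat{\cT_b}\big).$$
Plancherel's theorem then gives, for $T>t$,
\begin{equation}\label{cauchy}
\|e^{-iT\Delta}\tilde v(T)-e^{-it\Delta}\tilde v(t)\|_2\lesssim\|\mathbf 1_{[t,T]}\tilde q\|_{H^{1/4}(\R)}+t^{-\beta}.
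\end{equation}

To bound the first term, extend $\tilde q$ by zero to $t<0$. Let $\mathcal S=e^{-i\pi/4}\partial_t^{1/2}$ be the causal operator with symbol $\sqrt\zeta$, $\Im\zeta<0$. Test the equation for $\tilde v$ against $e^{-\sqrt\zeta r}$ and take the Laplace transform. This gives $\mathcal S\tilde q=\tilde p+P$, where $P$ collects the contributions of $\tilde v(0)$ and $\cT_b$. We use the last statement of Lemma \ref{disp} and the bound $\rho\Lambda_\rho(\tau)\le\min(\tau^{-1/2},\tau^{-1})$. For $t\ge2$,
$$|P(t)|\lesssim t^{-3/2}+\int_0^t\min(\tau^{-1/2},\tau^{-1})\,|\bfm(t-\tau)|\,d\tau\lesssim t^{-1}.$$

Let $\theta$ be a cutoff that vanishes before $t/2$, equals one after $t$, and has $|\theta'|\lesssim1/t$. The kernel of the commutator $[\mathcal S,\theta]$ is bounded by $C\tau^{-3/2}\min(1,\tau/t)$, so its norm on $L^2$ is $O(t^{-1/2})$. Since $\tilde q\in L^2$ and $\beta\le1/2$, we obtain $\|\theta\tilde q\|_{H^{1/2}}\lesssim t^{-\beta}$. Indicators of intervals are uniformly bounded multipliers on $H^{1/4}$. So the right-hand side of \eqref{cauchy} is $O(t^{-\beta})$.

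Hence $\|\tilde v(t)-e^{it\Delta}v_\infty\|_2\lesssim t^{-\beta}$ for some $v_\infty\in L^2$. Returning to $\R^3$ and adding the nonradial part gives \eqref{scat}. The proof of Theorem 1 is complete.\qed

\section{Appendices}

\subsection{Proof of Proposition \ref{attr}}

Let $t_j\to+\infty$. The solution is bounded in $H^1$ and Lipschitz in time with values in $(H^1)^*$. So a subsequence of $v(t_j+\cdot)$ converges weakly in $H^1$, locally uniformly in time, to a bounded weak solution $W$ of \eqref{half} on $\R$. Its charge $q_*$ is continuous and $\inf|q_*|>0$. Put $p_*=\cN(q_*)$. Weak convergence in $H^1$ implies convergence in $\|\cdot\|_*$. It therefore suffices to show that $W$ is a standing wave. We normalize the spectrum in time so that $e^{i\omega t}$ has spectrum $\{\omega\}$.

\texttt{Step 1: absence of radiation.} For $b\in C_c^\infty(0,\infty)$ let $\psi(t,r)=\int b(k)e^{ik^2t}\sin(kr)\,dk$. Then $\frac d{dt}\int v\psi\,dr=iq\,\psi_r(t,0)$, and $\psi_r(\cdot,0)$ is a Schwartz function. Thus the functional $b\mapsto\int_0^\infty q\,\psi_r(t,0)\,dt$ is bounded on $L^2$.

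Apply it to the weakly null sequence $b(k)e^{-ik^2t_j}$. In the limit, $\int_\R q_*\psi_r(t,0)\,dt=0$. Hence $\operatorname{spec}q_*\subset[0,\infty)$. The same argument with cosines gives $\operatorname{spec}p_*\subset[0,\infty)$.

Now let $\phi$ be a Schwartz function of time, with compact spectrum, such that $\phi*q_*=0$. Then $\phi*W$ is a free Dirichlet solution with values in $H^2\cap H^1_0$. Its Neumann trace is a constant times $\int_0^\infty k\widehat W_0(k)e^{-ik^2t}dk$, where $\widehat W_0$ is the sine transform of its datum. This trace is $-\phi*p_*$, whose spectrum lies in $[0,\infty)$. Hence $\widehat W_0=0$. We conclude that
\begin{equation}\label{spec}
\operatorname{spec}W\cup\operatorname{spec}p_*\subset\operatorname{spec}q_*\subset[0,\infty).
\end{equation}

So $W,q_*,p_*$ extend to bounded holomorphic functions on $\Im\zeta>0$. As a function of $\theta>0$, $W(\zeta+i\theta)$ solves the backward heat equation. Pairing it with the Neumann heat kernel gives, for every $T>0$,
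\begin{equation}\label{abel}
q_*(\zeta)=\int_0^T\frac{p_*(\zeta+i\theta)}{\sqrt{\pi\theta}}\,d\theta+\int_0^\infty\frac{e^{-r^2/4T}}{\sqrt{\pi T}}\,W(\zeta+iT,r)\,dr .
\end{equation}
The last term is holomorphic for $\Im\zeta>-T$.

\texttt{Step 2: analytic continuation.} The function $m=p_*/q_*$ is meromorphic in the upper half-plane, and it equals $|q_*|^{2\sigma}>0$ on $\R$. By reflection it is meromorphic on $\C$. The formulas
$$q_*(\zeta)=m(\zeta)^g\big/\,\overline{q_*(\bar\zeta)},\qquad p_*=mq_*$$
continue $q_*$ and $p_*$ across $\R$. They continue them down each vertical line, as long as no zero or pole of $m$, and no zero of $\overline{q_*(\bar\zeta)}$, is met. For large $T$, identity \eqref{abel} persists along the way.

Let $\zeta_0$ be such a point, reached from above. At $\zeta_0+i\varepsilon$ we have $p_*=\varepsilon^\alpha P_1(\varepsilon)$ and $q_*=\varepsilon^{\alpha+n}P_2(\varepsilon)$. Here $\alpha\in\R$, $n\in\mathbb Z$, and $P_1,P_2$ are analytic and nonzero at $0$. Suppose that $\alpha$ is not a nonnegative integer. Differentiate \eqref{abel} $l$ times, with $l>\alpha+1/2$. For some $c,c'\ne0$, as $\varepsilon\to0^+$,
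$$\partial_\varepsilon^lq_*\sim c\int_0^\infty\theta^{-1/2}(\varepsilon+\theta)^{\alpha-l}d\theta=c'\varepsilon^{\alpha-l+1/2}.$$
But the exponents in the expansion of $\partial_\varepsilon^lq_*$ lie in $\alpha+\mathbb Z$, a contradiction. So $p_*$ is regular at $\zeta_0$, and by \eqref{abel} so is $q_*$.

The continuation thus never stops, and $q_*,p_*$ are entire. Since $|m(\zeta)|^g=|q_*(\zeta)q_*(\bar\zeta)|$, the function $m$ has no poles.

\texttt{Step 3: conclusion.} We use the factorization of a bounded holomorphic function in the half-plane into a Blaschke product, a singular inner factor and an outer factor \cite[Chapter II]{Ga}. The Blaschke factor of $q_*$ divides $p_*$, because $m$ has no poles. The singular factor of the entire function $q_*$ is $e^{i\omega_0\zeta}$, with $\omega_0=\min\operatorname{spec}q_*$. It divides $p_*$ by \eqref{spec}. The outer factor of $q_*$ has a bounded inverse, because $\inf_\R|q_*|>0$.

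Hence $m$ is bounded in the upper half-plane and real on $\R$. It is therefore a constant $\sqrt\omega>0$. Thus $W$ solves the linear Schr\"odinger equation with the boundary condition $-W_r(0)=\sqrt\omega\,W(0)$. Its component in the absolutely continuous subspace vanishes by \eqref{spec}. So $W=e^{i\omega t+i\theta_0}Q_\omega$ for some real $\theta_0$.\qed

\subsection{Dispersive estimates}

The next lemma is a boundary version of the $t^{-3/2}$ estimate of \cite{ANO1}, adapted to the sources \eqref{src}. The Laplace transform is $\int_0^\infty e^{-i\zeta\tau}(\cdot)\,d\tau$, for $\Im\zeta<0$.

\begin{lemma}\label{disp}
Let $k\in(0,\infty)\cup-i(0,\infty)$ and $|c|,|c'|\le1$. The function
$$\mathcal G(\zeta)=L(\zeta)^{-1}\cM_\zeta\big((c+c'kr)e^{-kr}\big)$$
is the Laplace transform of a function of the form
$$i\sum_{\zeta=0,\pm\xi}\operatorname{Res}\big(e^{i\zeta\tau}\mathcal G(\zeta)\big)+O(\Lambda_k(\tau)),$$
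uniformly in $k$. The same holds for $\mathcal G=L^{-1}$, with $\Lambda$ in place of $\Lambda_k$. The functions $(\sqrt\zeta+k)^{-1}$ and $k(\sqrt\zeta+k)^{-2}$ are Laplace transforms of functions that are $O(\Lambda_k)$.
\end{lemma}

\begin{proof}
The first entry of the moment is $c(\kappa_++k)^{-1}+c'k(\kappa_++k)^{-2}$. The second has the same form, with $\kappa_-$ and $\bar k$. Continue $\kappa_\pm$ from the lower half-plane to the plane cut along $\pm1+i[0,\infty)$. There $\arg\kappa_+\in[-\frac{3\pi}4,\frac\pi4]$ and $\arg\kappa_-\in[-\frac\pi4,\frac{3\pi}4]$. Hence
$$|\kappa_++k|\gtrsim|\kappa_+|+|k|,\qquad|\kappa_-+\bar k|\gtrsim|\kappa_-|+|k| .$$
By \eqref{det}, the only poles are $0$ and $\pm\xi$. At infinity $L^{-1}=O(|\zeta|^{-1/2})$. So the contour of the inverse transform can be moved upward, which leaves the residues and two integrals along the cuts.

At $\zeta=-1+ix$ the root $\kappa_+$, whose square is $ix$, changes sign. For $x\le1$ the matrix $L^{-1}$ is bounded and its jump is $O(\sqrt x)$. Since $k^2$ is real, the jumps of $(\kappa_++k)^{-1}$ and $k(\kappa_++k)^{-2}$ are $O(\sqrt x/(x+|k|^2))$. For $x\ge1$ we have $\mathcal G=O(x^{-1/2})$. The other cut is symmetric. The two integrals are therefore bounded by
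$$C\int_0^\infty\frac{\sqrt x\,e^{-x\tau}}{x+\min(1,|k|^2)}\,dx\lesssim\Lambda_k(\tau).$$
The remaining assertions follow from the same bounds.
\end{proof}

\subsection{The frequency shift at the threshold powers}

We prove that $\partial_{\rho^2}\Xi(0,0)<0$ in the proof of Proposition \ref{profile}. Here $\xi\le1/2$, $k=0$ and $z=\rho$. By \eqref{flux}, $\mu_0$ and $\mu_1$ are $O(\rho^5)$. Write
$$|U|^{2\sigma}=m_0+2\varepsilon\cos\vartheta+2m_2\varepsilon^2\cos2\vartheta+\cdots,\qquad\varepsilon=\rho+O(\rho^3).$$
Up to $O(\varepsilon^4)$, the equations \eqref{prof} with $|n|\le2$ give $m_0=1-g\varepsilon^2$, $U_2/U_0=a_2\varepsilon^2$, $U_{-2}/U_0=b_2\varepsilon^2$ and
$$\frac{U_1}{U_0}=\frac\varepsilon{k_1-1}+\varepsilon^3a_1(a_2+m_2b_1-ga_1),\qquad
\frac{U_{-1}}{U_0}=\frac\varepsilon{k_{-1}-1}+\varepsilon^3b_1(b_2+m_2a_1-gb_1).$$
Compute the ratio of the Fourier coefficients of orders one and zero on both sides of $|U|^2=(|U|^{2\sigma})^g$. We get $2/S(\Xi)-g=D\varepsilon^2+O(\varepsilon^3)$, where
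\begin{align*}
D&=g(g-1)m_2+\tfrac12g(2-g)(1+g)+2g(a_1^2+b_1^2)-2(a_1a_2+b_1b_2+m_2a_1b_1)\\
&=2(g_2-g)m_2^2+2\sum_\pm G_{\pm1}^2(g-G_{\pm2})+\tfrac12g(2-g)(1+g).
\end{align*}
The second line uses \eqref{rec} with $n=2$. Thus $\partial_{\rho^2}\Xi(0,0)=D/\cI$, and we must show that $D<0$.

Let $\sigma_2$ be as in \eqref{m2}, and set
$$c=2\sigma^2-1,\qquad p=\frac{1-\sigma_2}{1-\sigma},\qquad s=\frac{c-\sigma_2}{1-\sigma}=p-2-2\sigma .$$
By \eqref{det}, $\xi^2=4\sigma^2(1-\sigma^2)=\sigma_2^2(1-\sigma_2^2)$. Hence $c^2-\sigma_2^2=(1-\sigma_2^2)^2$, $s>0$ and $p\ge4$. Also $\sigma>0.96$ and $\sigma_2>0.7$. From $G_{\pm2}=\frac1{2\sigma_2}\pm\frac{1+\sigma_2}{2\xi}$ we find
$$\sum_\pm G_{\pm1}^2(g-G_{\pm2})=\frac{2-p(2-\sigma_2)}{4\sigma^3\sigma_2}.$$
Together with \eqref{m2}, this gives
\begin{align*}
2\sigma^3\sigma_2D&=\frac{\sigma_2^2s^2}{4(\sigma-\sigma_2)}-2s-2(1-\sigma^2\sigma_2)-3\sigma(1-\sigma_2)\\
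&=s\Big(\frac{\sigma^2(1+\sigma)(1+\sigma_2)}{c+\sigma_2}\cdot\frac p{p-1}-2\Big)-(1-\sigma_2)\Big(2\sigma^2+3\sigma+\frac{2+2\sigma}p\Big).
\end{align*}
We use the two inequalities
$$\sigma^2(1+\sigma)(1+\sigma_2)\le2(c+\sigma_2),\qquad(1+\sigma_2)^2\le2(c+\sigma_2).$$
The first is equivalent to $(1+\sigma_2)(2+\frac{\sigma^2}{1+\sigma})\ge4$, and the left side exceeds $1.7\cdot2.46$. The second follows from $4c^2-(1+\sigma_2^2)^2=3(1-\sigma_2^2)^2$. They show that the first term in the last expression for $2\sigma^3\sigma_2D$ is at most
$$\frac{2s}{p-1}=(1-\sigma_2)\frac{2(1+\sigma_2)^2}{c+\sigma_2}\cdot\frac p{p-1}\le(1-\sigma_2)\Big(4+\frac{16}{3p}\Big).$$
The term subtracted from it is at least $(1-\sigma_2)(4.7+3.9/p)$. Since $p\ge4$, we conclude that $D<0$.\qed

\end{document}
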